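# An invariance principle for the two-dimensional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing Wick ordered nonlinear Schrödinger equation of arbitrary odd degree on the two-dimensional torus. The initial condition is obtained by applying $(1-\Delta)^{-1/2}$ to independent, identically distributed random variables placed on a fine lattice. We prove that, as the mesh tends to zero, the solution converges in law on every bounded time interval to the solution started from the Gaussian free field. The noise may be discrete and skewed. Its higher cumulants affect neither the limit nor the renormalisation.

## 1 Introduction

A dispersive equation can have a good solution theory for random data at a regularity where its deterministic Cauchy problem is ill-posed. The standard example is
$$(i\partial_t+\Delta)u=\;:\!|u|^{2r}u\!:\tag{1.1}$$
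on $\mathbf T^2=(\mathbf R/2\pi\mathbf Z)^2$, with $r\ge1$ an integer, started from the Gaussian free field $f=\sum_k g_k\langle k\rangle^{-1}e^{ik\cdot x}$. Here the $g_k$ are independent standard complex Gaussians and $\langle k\rangle^2=1+|k|^2$. This field does not belong to $L^2$, while the scaling critical space is $H^{1-1/r}$. Global solutions were constructed by Bourgain [Bou96] for $r=1$. For $r\geq2$, weak solutions are due to Oh and Thomann [OT18], and strong solutions to Deng, Nahmod and Yue [DNY24].

To state the last result, define polynomials $W_{a,b}$ by
$$e^{\alpha z+\beta\bar z-\alpha\beta\sigma}=\sum_{a,b\ge0}\frac{\alpha^a\beta^b}{a!\,b!}W_{a,b}(z;\sigma).$$
Let $\Pi_L$ be the projection onto frequencies $\langle k\rangle\le L$, and let $u^L$ solve
$$(i\partial_t+\Delta)u^L=\Pi_LW_{r+1,r}\Big(u^L;\sum_{\langle k\rangle\le L}\langle k\rangle^{-2}\Big),\qquad u^L(0)=\Pi_Lf.\tag{1.2}$$
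By [DNY24, Thm 1.3], almost surely $u^L(t)$ converges in $H^{-s}$, for all $t$ and all $s>0$, as $L\to\infty$ along powers of two. We denote the limit by $u$.

It is natural to ask whether $u$ is universal: does it still appear when the white noise behind $f$ is replaced by non-Gaussian noise with short range dependence in physical space? For parabolic singular SPDEs, such questions have been answered for the KPZ equation by Hairer and Shen [HS17], for the parabolic Anderson model in [CGP17, MP19], and in great generality in [CH16].

We know of no corresponding result for (1.1), even for $r=1$. The non-Gaussian randomisations of [BT08] have independent Fourier coefficients. The weak universality results [STX22, Liu26] for wave equations vary the nonlinearity and keep a Gaussian reference measure. The methods of [Bri21, DNY24, DNY22] use the independence of high and low frequencies in an essential way, and the extension to large times uses an invariant measure. Neither is available for the data considered here.

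We answer the question for every $r$, globally in time, under the following assumption.

**Assumption 1.1.** The variables $\zeta_j$, $j\in\mathbf Z_N^2=(\mathbf Z/N\mathbf Z)^2$, are independent copies of a fixed complex random variable $\zeta_0$ with finite moments of all orders. They satisfy $\mathbf E\zeta_0=\mathbf E\zeta_0^2=0$ and $\mathbf E|\zeta_0|^2=1$.

For example, $\zeta_0$ may be uniform on the cube roots of unity, in which case its third cumulant does not vanish. Set
$$u_0=\sum_{|k|_\infty<N/2}\frac{\hat\zeta_k}{\langle k\rangle}e^{ik\cdot x},\qquad \hat\zeta_k=\frac1N\sum_j\zeta_je^{-2\pi ik\cdot j/N},\qquad \sigma_N=\sum_{|k|_\infty<N/2}\langle k\rangle^{-2}.\tag{1.3}$$
Let $u_N$ be the global smooth solution of the untruncated equation
$$(i\partial_t+\Delta)u_N=W_{r+1,r}(u_N;\sigma_N),\qquad u_N(0)=u_0.$$

**Theorem 1.2.** *Let $r\ge1$ and let Assumption 1.1 hold. For all $T,s>0$, the solutions $u_N$ converge in law to $u$ in $\mathcal C([0,T],H^{-s}(\mathbf T^2))$ as $N\to\infty$.*

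**Remark 1.3.** The convergence in law of $u_0$ to $f$ says little about the solutions, since supercritical solution maps are discontinuous [Oh17, CG22]. A change of measure does not help either: for discrete noise, the law of $u_0$ is singular with respect to its Gaussian counterpart.

**Remark 1.4.** The condition $\mathbf E\zeta_0^2=0$ is necessary for $u_0$ to converge to $f$. We do not treat dependent noise, and we have not tried to optimise the moment assumption.

*Proof of Theorem 1.2.* After a gauge transformation and a truncation at a very high frequency, $u_N$ is replaced by the solution $v$ of a finite-dimensional equation (Lemma 2.3). Three facts about $v$ are then needed.

- Let $K$ be a small power of $N$. The gauged version of $u^K$, plus the free evolution of the remaining frequencies of $u_0$, solves the equation for $v$ up to a small error (Proposition 4.3).
- The linearised flow along this approximate solution has norm $N^{o(1)}$ on $L^2$ (Lemma 4.2). It therefore stays close to $v$ for as long as $\|v\|_\infty\le N^{o(1)}$ (Lemma 2.2).
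- This bound on $\|v\|_\infty$ holds up to time $T$ with probability tending to one (Proposition 6.2).

Theorem 7.1 combines these facts into a coupling under which $u_N-u^K\to0$ in probability in $\mathcal C([0,T],H^{-s})$. By Lemma 7.2, $u^K$ converges in law to $u$ in that space. ∎

The third fact is the main difficulty, because closeness in $L^2$ does not exclude concentration when $r\geq2$. We show that, conditionally on a noisy observation of its low frequencies, $v$ is very close to a polynomial of bounded degree in the noise. Translation invariance and hypercontractivity then turn $L^2$ bounds into $L^\infty$ bounds.

Several ingredients have precedents. The gauge transformation and the Wick ordering with respect to the actual mass come from [Bou96, DNY24]. The use of the Gibbs measure for long time bounds is Bourgain's. The estimate on coinciding lattice sites in Proposition 3.3 is a dispersive version of the collapsing of higher cumulants in [HS17, Sec. 4], where a comparison through an intermediate scale is also used. Conditioning on a noisy observation is familiar from stochastic localisation, and adding a small Gaussian component is familiar from random matrix theory.

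### Structure of the article

Section 2 contains the deterministic stability theory. Section 3 shows that high-frequency free waves average out of the nonlinearity and of its derivative, and Section 4 uses this to build approximate solutions. Section 5 proves two general results, on polynomial approximation and on conditional hypercontractivity. They yield the $L^\infty$ bound in Section 6. The limit is identified in Section 7.

## 2 Framework

### 2.1 Conventions

We fix $r$ and $T$. The normalised integral over $\mathbf T^2$ is written $\int$. Exponents denoted by $C$ depend only on $r$.

We write $X\preceq Y$ if $X\le N^{o(1)}Y$, with a deterministic factor that is uniform in the parameters under consideration. An event has *overwhelming probability* if its complement has probability $O(N^{-A})$ for every $A$. If $\|X\|_{L^q}\preceq Y$ for every fixed $q$, then $X\preceq Y$ with overwhelming probability. Our trigonometric polynomials have derivatives bounded by powers of $N$, so suprema over space and time can be reduced to nets of polynomial size. We do this without further comment.

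We use the scales
$$R=N^{A_0},\quad H=N^{1/30},\quad K\in[N^\kappa,2N^\kappa),\quad K_1=K^3,\quad M=K^{900},\quad M'=M^6.$$
Here $K$ is a power of two, $A_0$ is large and $\kappa$ is small. Both $A_0$ and $\kappa$ depend only on $r$.

Let $(\xi_j)_{j\in\mathbf Z_N^2}$ be standard complex Gaussians, independent of each other and of $\zeta$, and put
$$\zeta^\theta=\cos\theta\,\zeta+\sin\theta\,\xi .$$
Everything in Sections 2–4 applies to $\zeta^\theta$ in place of $\zeta$, uniformly in $\theta$.

### 2.2 The gauged equation

For $m\in\mathbf R$, write $\sigma(v)=\int|v|^2-m$ and set
$$\mathcal H_n(v,m)=\int W_{n,n}(v;\sigma(v)),\qquad \mathcal N(v,m)=W_{r+1,r}(v;\sigma(v))-(r+1)\mathcal H_r(v,m)\,v .$$
Since $\partial_\sigma W_{n,n}=-n^2W_{n-1,n-1}$, the derivative of $\mathcal H_{r+1}$ in $v$ is
$$D\mathcal H_{r+1}[\varphi]=2(r+1)\,\mathrm{Re}\int\mathcal N\bar\varphi.\tag{2.1}$$
Consider the equation
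$$(i\partial_t+\Delta)v=\Pi_L\mathcal N(v,m),\qquad v=\Pi_Lv.\tag{2.2}$$
It conserves $\int|v|^2$. If $m=\int|v(0)|^2-\sigma$ and
$$\vartheta(t)=(r+1)\int_0^t\mathcal H_r(v,m)\,ds,$$
then $e^{-i\vartheta}v$ solves the equation with nonlinearity $\Pi_LW_{r+1,r}(\cdot\,;\sigma)$. This remains true for $L=\infty$.

Unless stated otherwise, $y=e^{it\Delta}u_0$ and $m=\int|u_0|^2-\sigma_N$, and $v$ is the solution of (2.2) with $L=R$ and $v(0)=u_0$.

### 2.3 Stability

For functions on a time interval $[0,t]\subset[0,T]$, let $\|w\|_\infty$ be the space-time supremum, and set
$$|w|_0=\sup_s\|w(s)\|_2,\qquad |w|_1=|(i\partial_t+\Delta)w|_0.$$
Bourgain's Strichartz estimate [Bou93] gives $\|e^{it\Delta}\Pi_Rw_0\|_{L^4_{t,x}}\preceq\|w_0\|_2$. Apply it with Duhamel's formula on intervals of length $|w|_0/(|w|_0+|w|_1)$, and sum the fourth powers. This yields
$$\|w\|_{L^4_{t,x}}^2\preceq|w|_0^{3/2}(|w|_0+|w|_1)^{1/2}\qquad\text{if }w=\Pi_Rw.\tag{2.3}$$

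For time-dependent scalars $h$, functions $F$ and real-linear operators $\mathcal A$, define
$$[\![h]\!]=\sup_I\Big|\int_Ih\,ds\Big|,\quad [\![F]\!]=\sup_I\Big\|\int_Ie^{-is\Delta}\Pi_RF\,ds\Big\|_2,\quad [\![\mathcal A]\!]=\sup_I\Big\|\int_Ie^{-is\Delta}\Pi_R\mathcal A\Pi_Re^{is\Delta}ds\Big\|_{2\to2},$$
where $I$ runs over subintervals. We compare two functions by means of
$$\mathbf d(w,w')=\sup_m\,(1+|m|)^{-r}\sum_{F\in\{\mathcal H_r,\mathcal N,D\mathcal N\}}[\![F(w,m)-F(w',m)]\!].$$
This is a pseudometric, and it is subadditive under subdivision of the time interval.

Let $\Lambda\ge1+\|w\|_\infty+\|w'\|_\infty+|m|$. Then $\|\mathcal N(w,m)\|_\infty$ and $\|D\mathcal N(w,m)\|_{2\to2}$ are $O(\Lambda^C)$, and so are the corresponding derivatives in $m$. The Hölder and Strichartz inequalities give
$$\mathbf d(w,w')\lesssim\Lambda^C\|w-w'\|_\infty,\qquad\mathbf d(w,w')\preceq\Lambda^C|w-w'|_0,\tag{2.4}$$
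$$\|\mathcal N(w',m)-\mathcal N(w,m)-D\mathcal N(w,m)[w'-w]\|_{L^1_tL^2_x}\lesssim\Lambda^C\|w-w'\|_{L^4_{t,x}}^2.\tag{2.5}$$

**Lemma 2.1.** *Let $L\le R$. Suppose that $\mathcal A(t)$ and $\mathcal A'(t)$ have norm at most $\Lambda\geq1$, and that the propagator of $(i\partial_t+\Delta)w=\Pi_L\mathcal Aw$ on the range of $\Pi_L$ is bounded by $\Gamma$.*

1. *If $w=\Pi_Lw$ solves $(i\partial_t+\Delta)w=\Pi_L(\mathcal Aw+F)$, then $|w|_0\le\Gamma\|w(0)\|_2+O(\Gamma\Lambda[\![F]\!])$.*
2. *If $w=\Pi_Rw$, then $[\![(\mathcal A-\mathcal A')w]\!]\lesssim[\![\mathcal A-\mathcal A']\!]\,(|w|_0+|w|_1)$.*
3. *If $\Gamma\Lambda^2[\![\mathcal A-\mathcal A']\!]$ is sufficiently small, the propagator for $\mathcal A'$ is bounded by $2\Gamma$.*

*Proof.* Conjugate by $e^{it\Delta}$. The first two claims follow by integrating by parts in time, in Duhamel's formula and in the definition of $[\![\cdot]\!]$ respectively. The third follows from them with $F=(\mathcal A'-\mathcal A)w$, since $|w|_1\le\Lambda|w|_0$. ∎

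We call $\mathcal A$ *$L$-stable* if we can take $\Lambda,\Gamma\preceq1$. We call it *stable* if it is $R$-stable.

**Lemma 2.2.** *Let $w$ solve (2.2) with $L\le R$ on $[0,t]$, and let $\tilde w=\Pi_L\tilde w$. Assume that $\|w\|_\infty+\|\tilde w\|_\infty+|\tilde w|_1+|m|\preceq1$, and that one of $D\mathcal N(w,m)$ and $D\mathcal N(\tilde w,m)$ is $L$-stable. If, for some fixed $c>0$,*
$$\|w(0)-\tilde w(0)\|_2+[\![(i\partial_t+\Delta)\tilde w-\Pi_L\mathcal N(\tilde w,m)]\!]\preceq\rho\le N^{-c},$$
*then $|w-\tilde w|_0\preceq\rho$, and both families are $L$-stable.*

*Proof.* Linearise around the function whose derivative is stable. Lemma 2.1, (2.3) and (2.5) give
$$|w-\tilde w|_0\preceq\rho+|w-\tilde w|_0^{3/2}$$
on every initial subinterval. The bound follows by continuity in time. The last claim follows from (2.4) and Lemma 2.1. ∎

**Lemma 2.3.** *Suppose that $\|v\|_\infty+|m|\preceq1$ and that $D\mathcal N(v,m)$ is stable on $[0,t]$. Then, on this interval,*
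$$\sup_s\|v(s)\|_{H^2}\preceq N^2,\qquad |u_N-e^{-i\vartheta}v|_0\le N^{-1}.$$

*Proof.* A spatial derivative $\partial v$ solves the linearised equation. Hence $|\partial v|_0+|\partial v|_1\preceq N$, and $\|\partial v\|_{L^4_{t,x}}\preceq N$ by (2.3). A second derivative solves the same equation with forcing $D^2\mathcal N[\partial v,\partial' v]$. This forcing has norm $\preceq N^2$ in $L^1_tL^2_x$, which proves the first bound.

Let $v_\infty$ solve (2.2) with $L=\infty$. Since $W_{r+1,r+1}(\cdot\,;\sigma_N)\gtrsim-\sigma_N^{r+1}$, conservation of mass and energy gives $\|v_\infty\|_{H^1}\preceq N$. Therefore $\|\Pi_Rv_\infty\|_\infty\preceq N$. By Sobolev embedding,
$$|\mathcal N(v_\infty,m)-\mathcal N(\Pi_Rv_\infty,m)|_0\preceq N^CR^{-1/2}.$$
As in Lemma 2.2, the difference $w=\Pi_Rv_\infty-v$ satisfies $|w|_0\preceq N^C(R^{-1/2}+|w|_0^{3/2})$. Here $C$ does not depend on $A_0$. For large $A_0$ we obtain $|v_\infty-v|_0\preceq N^CR^{-1/2}$. The two phases obey a bound of the same form, and the claim follows. ∎

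## 3 Averaging of free waves

### 3.1 Gaussian waves

In this subsection $2\le L\le N$ and $S\subset\{k:L<\langle k\rangle\le N\}$. We write $e_k=e^{i(k\cdot x-|k|^2t)}$, and $y$ denotes the Gaussian wave $\sum_{k\in S}g_k\langle k\rangle^{-1}e_k$.

**Proposition 3.1.** *Let $\ell=e^{it\Delta}a$ with $a=\Pi_La$ deterministic. For every $q\ge2$,*
$$\|\mathbf d(\ell+y,\ell)\|_{L^q}\lesssim L^{-1/2}\big(q\,(1+\|\ell\|_\infty)\log N\big)^C .$$

We use formal power series in $\alpha,\beta$. A bound on such a series means a bound on its coefficients up to a degree depending on $r$. Set
$$\lambda\varphi=\alpha\varphi+\beta\bar\varphi,\qquad\varrho_w\varphi=\alpha\beta\int(w\bar\varphi+\bar w\varphi),\qquad E^\circ=\exp(\alpha y+\beta\bar y-\alpha\beta\,\mathbf E|y|^2).$$
A *test wave* is a function $e^{it\Delta}\Pi_R\varphi_0$ with $\|\varphi_0\|_2\le1$. If $w$ and $\varphi$ are free waves, then $\varrho_w\varphi$ is constant in time.

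**Lemma 3.2.** *Let $P(t,x)$ be deterministic with $\|P\|_\infty\le1$, and let $j\in\{0,1,2\}$. The supremum, over intervals $I$ and test waves $\varphi_i$, of*
$$\Big|\int_I\int P\Big(E^\circ\prod_{i\le j}\lambda\varphi_i-\prod_{i\le j}(\lambda\varphi_i+\varrho_y\varphi_i)\Big)dt\Big|$$
*has $L^q$ norm $\lesssim L^{-1/2}(q\log N)^C$.*

*Proof.* Taking a test wave equal to $1$ and dividing by $\alpha+\beta$ lowers $j$ by one. We may therefore assume that $j=2$, and we call the test waves $\varphi,\psi$. By Gaussian hypercontractivity and a net of intervals, it suffices to bound the expectation for fixed $I$.

Write $w^+=w$ and $w^-=\bar w$. Each coefficient is a combination of forms
$$\int_I\int P:\!y^{\epsilon_1}\cdots y^{\epsilon_n}\!:\varphi^s\psi^{s'}\,dt-(\text{paired terms}),\qquad n\ge1.$$
There is one paired term for each way of attaching every factor $y^{\epsilon_i}$ to a different test wave of the opposite sign. In that term, the product of each attached pair is replaced by its spatial mean. Thus paired terms occur only for $n\le2$. For $n=2$ we Wick order them, at a cost $O(L^{-2})$.

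We now replace the $n$ factors by independent copies of $y$. This is allowed by Jensen's inequality, since a Wick product is a multiple of the conditional expectation of the decoupled product given the sum of the copies.

The iterated noncommutative Khintchine inequality ([HP93], see [BLNvH24, Thm 2.4]) states the following. A decoupled Gaussian matrix chaos of order $n$, with all dimensions at most $d$, has expected norm $\lesssim(\log d)^{n/2}$ times the largest norm of a flattening of its coefficient tensor. A flattening groups the row index with the Gaussian indices in a set $J\subset\{1,\dots,n\}$, and the column index with the others.

For the main term, this flattening is the bilinear form $\int_I\int PFG\,dt$, where
$$F=\sum c(k_0,k_J)\,e_{k_0}^s\prod_{i\in J}\langle k_i\rangle^{-1}e_{k_i}^{\epsilon_i},\qquad\|c\|_{\ell^2}=1.$$
The function $G$ is built in the same way from $s'$ and $J^c$.

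Fix a space-time frequency $(p,\omega)$ of $F$. Then $k_0$ is determined by $k_J$, and
$$s\Big|p-\sum_{i\in J}\epsilon_ik_i\Big|^2+\sum_{i\in J}\epsilon_i|k_i|^2=-\omega.\tag{3.1}$$
By Plancherel and Cauchy–Schwarz, $\|F\|_{L^2_{t,x}}^2$ is bounded by a constant times the supremum over $(p,\omega)$ of the sum of $\prod_{i\in J}\langle k_i\rangle^{-2}$ over the solutions of (3.1).

Choose $i\in J$ and freeze the other variables. Then $k_i$ lies on a line or a circle, unless $\epsilon_i=-s$ and $p=\sum_{i'\ne i}\epsilon_{i'}k_{i'}$. A line or a circle has $O(\rho)$ lattice points of norm at most $\rho$. The sum of $\langle k_i\rangle^{-2}$ over its points in $S$ is therefore $O(L^{-1})$. In the exceptional case with $|J|\ge2$, another variable is determined by the remaining ones, which gains a factor $L^{-2}$.

Call a quantity *small* if it is $\lesssim L^{-1/2}(\log N)^C$. We have shown that $F$ is small in $L^2_{t,x}$, except in two cases:

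- $J=\emptyset$, and then $\|F\|_{L^2_{t,x}}\lesssim1$.
- $J=\{i\}$ with $\epsilon_i=-s$. Then $F$ is small after subtracting its spatial mean $\sum_kc(k,k)\langle k\rangle^{-1}$. This mean is constant in time and is $O(\sqrt{\log N})$.

The same holds for $G$. Consequently $\int_I\int PFG\,dt$ is small, up to one contribution that arises when both are exceptional. That contribution is exactly the paired term in which each $k_i$ is grouped with its own test wave.

In every other paired term, some $k_i$ is separated from its test wave. It then acts as a diagonal operator of norm at most $L^{-1}$, while the other factors contribute $O(\sqrt{\log N})$. All flattenings are therefore small. ∎

*Proof of Proposition 3.1.* Put $E_w=\exp(\alpha w+\beta\bar w-\alpha\beta\int|w|^2)$ and $\mathcal G(w)=\int E_w$. The $\mathcal H_n$ are multiples of coefficients of $e^{\alpha\beta m}\mathcal G$. By (2.1), it suffices to compare the time integrals of $\mathcal G$ and of
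$$D\mathcal G[\varphi]=\int E_w(\lambda\varphi-\varrho_w\varphi),$$
$$D^2\mathcal G[\varphi,\psi]=\int E_w(\lambda\varphi-\varrho_w\varphi)(\lambda\psi-\varrho_w\psi)-(\varrho_\varphi\psi)\,\mathcal G(w)$$
at $w=\ell+y$ and at $w=\ell$.

The waves $\ell$ and $y$ are orthogonal, and $\int|y|^2-\mathbf E|y|^2$ has $L^q$ norm $O(q/L)$. We may thus replace $E_{\ell+y}$ by $E_\ell E^\circ$. Next, multiply out the constants $\varrho_{\ell+y}\varphi=\varrho_\ell\varphi+\varrho_y\varphi$, and apply Lemma 3.2 with $P$ a coefficient of $E_\ell$. This removes $E^\circ$ and adds $\varrho_y\varphi$ to each factor $\lambda\varphi$. The terms $\varrho_y\varphi$ cancel, and what remains is the expression at $w=\ell$. ∎

### 3.2 Non-Gaussian waves

We return to $y=e^{it\Delta}u_0$. For $L\le H$, set $y_{>L}=(1-\Pi_L)y$ and $y_{\rm mid}=\Pi_Hy_{>L}$.

**Proposition 3.3.** *With the supremum taken over $\ell=e^{it\Delta}\Pi_La$ with $\|a\|_2\le L$, one has*
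$$\mathbf E\sup_\ell\mathbf d(\ell+y_{>L},\ell+y_{\rm mid})\preceq L^CH^{-1/2}.$$

*Proof.* The differences that enter $\mathbf d$ are polynomials of bounded degree in $a$, which ranges over a space of dimension $O(L^2)$. By interpolation at $L^C$ points, it suffices to consider one deterministic $a$. We also treat each power of $m$ separately.

Each difference then has the form $\mathcal LY$. Here $Y(t,x_1,\dots,x_C)$ is a vector of polynomials of bounded degree in the values of $y_{\rm mid}^\pm$ and $y_{>H}^\pm$ at the points $(t,x_i)$. Its coefficients are deterministic and bounded by $L^C$. The linear map $\mathcal L$ integrates $Y$ against at most two test waves, so that
$$[\![\mathcal LY]\!]\preceq\|Y\|_{L^2}.\tag{3.2}$$

For the Gaussian noise $\xi$, apply Proposition 3.1 at scale $H$, conditionally on $y_{\rm mid}$. It gives $\mathbf E[\![\mathcal LY(\xi)]\!]\preceq L^CH^{-1/2}$. Let $Y=\sum_nY_n$ be the Wiener chaos decomposition, viewed as an identity between polynomials. Each $Y_n(\xi)$ satisfies the same bound, because it is a fixed linear combination of images of $Y$ under the Ornstein–Uhlenbeck semigroup.

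The polynomial $Y_n$ is a combination of Gaussian Wick products of $n$ linear forms $\sum_j\zeta_j^{\epsilon_i}w_{i,j}$. Each $w_{i,j}$ is a free wave of $L^2$ norm $\preceq N^{-1}$, or the conjugate of one, evaluated at one of the points $(t,x_{i'})$. With $w_j=\max_i|w_{i,j}|$, we have
$$\sum_jw_j^2\lesssim\log N\quad\text{pointwise},\qquad\sum_j\|w_j\|_{L^4}^4\preceq N^{-2}.\tag{3.3}$$
The second bound is the Strichartz estimate.

Such a Wick product equals
$$\sum_\pi\ \sum_{(j_B)\text{ distinct}}\ \prod_{B\in\pi}\Big(W_{a_B,b_B}(\zeta_{j_B};1)\prod_{i\in B}w_{i,j_B}\Big).$$
Here $\pi$ runs over partitions of $\{1,\dots,n\}$, and $a_B,b_B$ count the two signs in $B$. Let $Y_n'$ be the contribution of the partition into singletons.

In the other terms, split each $W_{a_B,b_B}(\zeta_j;1)$ into its mean and its centred part. By Assumption 1.1, the mean vanishes for $|B|\le2$. In the $L^2$ norm with respect to the noise, a centred block contributes $(\sum_jw_j^{2|B|})^{1/2}$ and a mean contributes $\sum_jw_j^{|B|}$. All these factors are $\preceq1$. At least one of them is $\preceq(\sum_jw_j^4)^{1/2}$. Hence (3.3) gives
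$$\mathbf E\|Y_n-Y_n'\|_{L^2}\preceq L^CN^{-1},\tag{3.4}$$
both for $\zeta$ and for $\xi$.

Finally, $Y_n'$ is homogeneous of degree $n$ and affine in each site variable. Let $\zeta'$ be an independent copy of $\zeta$. By Jensen's inequality, replacing $\zeta$ by $\zeta-\zeta'$ does not decrease the expected norm. Condition on the variables $\zeta_j-\zeta_j'$ up to their signs, and let $Z$ be their maximal modulus. Each of them is then dominated in the convex order by a fixed multiple of $Z\xi_j$. Replacing the sites one at a time gives
$$\mathbf E[\![\mathcal LY_n'(\zeta)]\!]\lesssim\mathbf EZ^n\;\mathbf E[\![\mathcal LY_n'(\xi)]\!].$$
Since $\mathbf EZ^n\preceq1$, the claim follows from (3.2) and (3.4). ∎

## 4 Approximate solutions

### 4.1 The Gaussian dynamics

For $L\le N$, let $\ell_L$ solve (2.2) with initial condition $\Pi_Lf$ and parameter
$$m_L=\int|\Pi_Lf|^2-\sum_{\langle k\rangle\le L}\langle k\rangle^{-2}.$$
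Then $u^L=e^{-i\vartheta_L}\ell_L$, where $\vartheta_L$ is the corresponding phase.

Let $U_L=(r+1)^{-1}\mathcal H_{r+1}(\Pi_Lf,m_L)$. The Gibbs measure $\mathbf P_L\propto e^{-U_L}\mathbf P$ is invariant under (1.2). Both $U_L$ and $e^{-U_L}$ are bounded in $L^2(\mathbf P)$, uniformly in $L$; see [OT18]. Hence, for every event $E$ and every $\lambda>0$,
$$\mathbf P_L(E)\lesssim\mathbf P(E)^{1/2},\qquad\mathbf P(E)\lesssim\mathbf P(U_L>\lambda)+e^\lambda\mathbf P_L(E).\tag{4.1}$$

Given a power of two $L'\in[2,L]$, divide $[0,T]$ into windows $[t_j,t_{j+1})$ of length $L'^{-1/4}$. On the $j$th window, set
$$\ell_{L,L'}(t)=e^{i(t-t_j)\Delta}\Pi_{L'}\ell_L(t_j).$$

**Lemma 4.1.** *With overwhelming probability, for all such $L'$, all $t,t'\in[0,T]$ and all $|s|\le T$,*
$$|m_L|+\|e^{is\Delta}\ell_L(t)\|_\infty+|\ell_L|_1\le(\log N)^C,$$
$$\|\ell_L(t)-e^{i(t-t')\Delta}\ell_L(t')\|_\infty\le|t-t'|(\log N)^C,\tag{4.2}$$
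$$\mathbf d(\ell_L,\ell_{L,L'})\le L'^{-1/4}(\log N)^C.\tag{4.3}$$

*Proof.* For $a=\Pi_Lf$, consider the quantities
$$|m_L|,\qquad\sup_s\|e^{is\Delta}a\|_\infty,\qquad\sup_s\|e^{is\Delta}\Pi_L\mathcal N(a,m_L)\|_\infty,\qquad L'^{1/2}\,\mathbf d(e^{it\Delta}a,e^{it\Delta}\Pi_{L'}a).$$
Each has $L^q$ norm at most $(q\log N)^C$. For the first three this follows from hypercontractivity, since by stationarity the second moment at a point equals the expected squared $L^2$ norm. For the last one, apply Proposition 3.1 conditionally on $\Pi_{L'}f$.

Fix $A>4(r+1)$. For a suitable exponent $C$, these quantities are at most $(\log N)^C$ outside an event of probability $\exp(-(\log N)^A)$. They do not change when $a$ is multiplied by a constant phase. By (4.1) and invariance, the same bounds hold under $\mathbf P_L$ for $a=\ell_L(t)$, simultaneously for all $t$, outside an event of probability $\exp(-\frac14(\log N)^A)$.

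To return to $\mathbf P$, use (4.1) with $\lambda=(\log N)^{A/2}$ and the hypercontractive tail bound for $U_L$. Duhamel's formula now gives (4.2). The bound (4.3) follows by using (2.4) on each window and summing. ∎

**Lemma 4.2.** *With probability $1-o(1)$, the family $D\mathcal N(\ell_K,m_K)$ is both $K$-stable and stable.*

*Proof.* Take $L'\asymp(\log N)^A$ with $A$ large. Under $\mathbf P$, the free evolution of $\Pi_{L'}f$ on $[0,1]$ is bounded by $(\log L')^2$ outside an event of probability $L'^{-10}$. Use (4.1), invariance, a union bound over the windows, and the tightness of $U_K$ and $m_K$. They show that, with probability $1-o(1)$,
$$\|\ell_{K,L'}\|_\infty+|m_K|\lesssim(\log\log N)^2.$$
The operator $D\mathcal N(\ell_{K,L'},m_K)$ then has norm at most $\Lambda_0=(\log\log N)^C$. Its propagator is bounded by $e$ on intervals of length $1/\Lambda_0$, for either truncation.

If $A$ is large enough, (4.3) and Lemma 2.1 bound the propagator of $D\mathcal N(\ell_K,m_K)$ by $2e$ on these intervals. On $[0,T]$ it is therefore bounded by $(2e)^{T\Lambda_0+1}=N^{o(1)}$. ∎

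### 4.2 Adding the high frequencies

**Proposition 4.3.** *One can couple $\zeta$ and $f$ so that the following holds with probability at least $1-N^{-c}$, where $c>0$ depends only on $r$. For each $L\in\{K,M,M'\}$, the function $\tilde v_L=\ell_L+y_{>L}$ satisfies*
$$\|y\|_\infty+\|\ell_L\|_\infty+\|\tilde v_L\|_\infty+|\tilde v_L|_1+|m|\preceq1,$$
$$\|\tilde v_L(0)-u_0\|_2+|m-m_L|+\mathbf d(\tilde v_L,\ell_L)+[\![(i\partial_t+\Delta)\tilde v_L-\Pi_R\mathcal N(\tilde v_L,m)]\!]\le L^{-1/5}.$$

*Proof.* We use Yurinskii's coupling [Pol02, Ch. 10]. A sum of independent centred vectors $X_j\in\mathbf R^d$ can be coupled to a Gaussian vector with the same covariance so that their distance exceeds $3\delta$ with probability $\lesssim B(1+|\log B|)$. Here $B=d\,\delta^{-3}\sum_j\mathbf E|X_j|^3$.

Apply this to $(\hat\zeta_k)_{\langle k\rangle\le H}$, which has the same covariance as $(g_k)_{\langle k\rangle\le H}$. With $\delta=H^{-3}$ we have $B\lesssim H^{14}/N$. Thus $\|\Pi_H(u_0-f)\|_2\le3H^{-3}$ outside an event of probability $N^{-1/2}$. The corresponding free waves are then within $O(H^{-2})$ of each other in $L^\infty$.

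Rosenthal's inequality gives $\|y\|_\infty+\|y_{>L}\|_\infty\preceq1$ with overwhelming probability. The variance of $\int|y_{>L}|^2$ is $O(L^{-2})$, so $|m-m_L|\lesssim L^{-1/2}$ outside an event of probability $O(L^{-1})$. Together with Lemma 4.1, this proves the first line.

To bound $\mathbf d(\tilde v_L,\ell_L)$, use windows of length $L^{-1/4}$. By (4.2), replacing $\ell_L$ by a free wave $\ell$ on each window has total cost $\preceq L^{-1/4}$. On a given window we then proceed in three steps.

- Replace $y_{>L}$ by $y_{\rm mid}$. By Proposition 3.3, this costs at most $L^{-1}$ outside an event of probability $H^{-1/4}$, provided that $\kappa$ is small.
- Replace $y_{\rm mid}$ by $e^{it\Delta}(\Pi_H-\Pi_L)f$. By (2.4), this costs $\preceq H^{-2}$.
- Remove this Gaussian wave, which is independent of $\ell$. By Proposition 3.1, this costs $\preceq L^{-1/2}$ with overwhelming probability.

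Summing over the windows gives $\mathbf d(\tilde v_L,\ell_L)\preceq L^{-1/4}$.

Since $(i\partial_t+\Delta)\tilde v_L=\Pi_L\mathcal N(\ell_L,m_L)$, it remains to bound $[\![(1-\Pi_L)\mathcal N(\ell_L,m_L)]\!]$. Choose $L'\asymp L$ with $(2r+1)L'\le L$. Then $(1-\Pi_L)\mathcal N(\ell_{L,L'},m_L)=0$, and (4.3) gives the bound $\preceq L^{-1/4}$. ∎

## 5 General bounds

### 5.1 Polynomial approximation

Let $(\Omega,\mu)$ be a probability space. Let $\mathcal P_0\subset\mathcal P_1\subset\cdots$ be finite-dimensional spaces of complex functions on $\Omega$ with finite moments. We assume that they contain the constants, are closed under conjugation, and satisfy $\mathcal P_i\mathcal P_j\subset\mathcal P_{i+j}$. A function of $(\omega,t,x)$ is said to belong to $\mathcal P_j$ if it does so for each $(t,x)$.

**Proposition 5.1.** *There is $c_0=c_0(r)>0$, and for all $\gamma,A>0$ there is an integer $D=D(\gamma,A,r)$, with the following property. Assume that, for some $1\le B\le N^{c_0\gamma}$ and every fixed $q$,*
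$$\|P\|_{L^q(\mu)}\preceq B\|P\|_{L^2(\mu)}\qquad(P\in\mathcal P_D).\tag{5.1}$$
*For $\omega\in\Omega$, let $v(\omega)$ solve (2.2) with $L=R$ on $[0,t]$, where $v(0)\in\mathcal P_1$ and $m\in\mathcal P_2$. Assume that, uniformly in $\omega$,*
$$\|v\|_\infty+|m|\preceq1,\qquad[\![D\mathcal N(v,m)-\mathcal A_*]\!]+|v-p_0|_0\preceq N^{-\gamma},\tag{5.2}$$
*where $p_0\in\mathcal P_1$ and $\mathcal A_*$ is a stable family that does not depend on $\omega$. Then there is $p\in\mathcal P_D$ with $\mathbf E_\mu\|v-p\|_\infty^2\le N^{-A}$.*

*Proof.* Put $\rho=N^{-\gamma}$. For $j\le D$, let $Q_j$ be the orthogonal projection of $L^2(\mu)$ onto $\mathcal P_j$. By (5.1), it maps $L^2(\mu)$ to $L^q(\mu)$ with norm $\preceq B$. By Minkowski's inequality, the same holds for Hilbert space valued functions.

We apply $Q_j$ for each fixed $(t,x)$. The derivatives of $v$ are bounded by powers of $N$, and hence so are those of $Q_jv$ in every $L^q(\mu)$. Suprema over $(t,x)$ can therefore be moved inside moments. This costs a factor $N^{o(1)}$ and an additive error $N^{-A'}$ with $A'$ arbitrary, which we omit. In particular, $\|Q_jv\|_\infty\preceq B$ in all moments.

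Let $p=Q_jv$ with $j\ge1$, and $w=p-v$. Suppose that $|w|_0\preceq s$ and $|w|_1\preceq d$ in all moments. For $j=1$ we can take $s=B\rho$ and $d=B$, because $w=(Q_1-1)(v-p_0)$.

Define $p'$ by $p'(0)=v(0)$ and
$$(i\partial_t+\Delta)p'=\Pi_R\big(\mathcal A_*p'+\mathcal N(p,m)-\mathcal A_*p\big).$$
Since $\mathcal A_*$ does not depend on $\omega$, we have $p'\in\mathcal P_{j'}$ with $j'=(2r+1)j$. The function $w'=p'-v$ solves the linear equation associated with $\mathcal A_*$. Its forcing is $(D\mathcal N(v,m)-\mathcal A_*)w$ plus the Taylor remainder in (2.5). Lemma 2.1 and (2.3) give, in all moments,
$$|w'|_0\preceq s':=B^C\big(\rho(s+d)+s^{3/2}(s+d)^{1/2}\big),\qquad|w'|_1\preceq d':=B^C(s+s').$$
Because $Q_{j'}v-v=(1-Q_{j'})w'$, the same bounds hold for this function after increasing $C$.

Set $e=s+\rho^{1/2}d$, which is initially at most $2B\rho^{1/2}$. The new value satisfies
$$e'\lesssim B^C(\rho^{1/2}+e\rho^{-1/4})\,e.$$
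For small $c_0$, this gives $e'\le\rho^{1/5}e$. After a number of steps depending only on $\gamma$, $A$ and $r$, we reach $e\le N^{-A}R^{-1}$. Bernstein's inequality concludes the proof. ∎

### 5.2 Conditional hypercontractivity

We first record a standard tensorisation property. Suppose that $X_1,X_2,\dots$ are independent vectors, and that polynomials of degree at most $D$ in any single $X_i$ satisfy $\|P\|_q\le B_0\|P\|_2$, where $q\geq2$. Then polynomials of degree at most $D$ in all of them satisfy
$$\|P\|_q\lesssim_{q,D}B_0^D\|P\|_2.\tag{5.3}$$
To see this, write the martingale differences of $P$ as $\sum_le_{i,l}(X_i)P_{i,l}(X_{<i})$, with $e_{i,l}$ centred and orthonormal. The Burkholder and Minkowski inequalities give
$$\|P-\mathbf EP\|_q^2\lesssim B_0^2\sum_{i,l}\|P_{i,l}\|_q^2.$$
One concludes by induction on the number of vectors that occur in a monomial. In particular, polynomials of bounded degree in $\zeta$ have equivalent moments.

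Divide $\mathbf Z_N^2$ into $K_1^2$ rectangular cells $c$ with sides comparable to $N/K_1$. For a configuration $X$, put $S_c(X)=|c|^{-1/2}\sum_{j\in c}X_j$. Let $\eta=K_1^{-2}$, and consider the observations
$$b_c=S_c(\zeta^\theta)+\eta\,\xi_c',$$
where the $\xi_c'$ are further independent standard complex Gaussians. The conditional law $\mu_b$ of $\zeta^\theta$ given $b$ has, with respect to the law of $\zeta^\theta$, a density proportional to
$$F_b(X)=\exp\Big(-\eta^{-2}\sum_c|S_c(X)-b_c|^2\Big).$$

**Proposition 5.2.** *Fix $D$, and let $\delta>0$ be sufficiently small depending on $D$ and $r$. Assume that $N^{-\delta}\le\theta\le2N^{-\delta}$ and $\max_c|b_c|^2\le6\log K_1$. Then, for every fixed $q$, every polynomial $P$ of degree at most $D$ in $X,\bar X$ satisfies*
$$\|P\|_{L^q(\mu_b)}\preceq\theta^{-D^2}\|P\|_{L^2(\mu_b)}.$$

The loss does not involve $\eta$, although $\eta$ is much smaller than $\theta$. This is the purpose of the Gaussian component of $\zeta^\theta$.

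*Proof.* Given $b$ and $\zeta$, the vector $\zeta^\theta$ is Gaussian. Its mean is affine in $\zeta$ and its covariance is deterministic. So $P$ is a polynomial of degree at most $D$ in $\zeta$ and an independent Gaussian vector.

Given $b$, the restrictions of $\zeta$ to different cells are independent. In a cell with $n$ sites, the conditional law $\nu$ has density proportional to $h(S)$. Here $S=S_c(\zeta)$ and
$$h(z)=e^{-|z-z_0|^2/\tau^2},\qquad z_0=\frac{b_c}{\cos\theta},\qquad\tau^2=\frac{\sin^2\theta+\eta^2}{\cos^2\theta}\asymp\theta^2.$$
By (5.3), it suffices to prove that $\|P\|_{L^q(\nu)}\preceq\theta^{-D}\|P\|_{L^2(\nu)}$ in one cell. Below, norms without a specified measure refer to the unconditioned law.

*A local limit estimate.* Let $Q$ be a polynomial of fixed degree $D'$, with Hoeffding decomposition $Q=\sum_{|J|\le D'}Q_J$. For $p\in\mathbf R^2$, let $\phi=\mathbf Ee^{ip\cdot\zeta_0/\sqrt n}$. Then
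$$\mathbf E[Q_Je^{ip\cdot S}]=\phi^{n-|J|}\,\mathbf E\Big[Q_J\prod_{j\in J}(e^{ip\cdot\zeta_j/\sqrt n}-1)\Big].$$
Replace each factor in the product by $ip\cdot\zeta_j/\sqrt n$, and apply Cauchy–Schwarz to the sum over $J$. For $|p|\le n^{1/10}$, this gives
$$\mathbf E[Qe^{ip\cdot S}]=e^{-|p|^2/4}\pi(p)+O\big(n^{-1/2}e^{-|p|^2/8}\|Q\|_2\big).$$
Here $\pi$ is a polynomial of degree at most $D'$ with coefficients $O(\|Q\|_2)$, and $\pi(0)=\mathbf EQ$.

Let $\mathsf g$ be the standard Gaussian measure on $\mathbf C$. Define the polynomial $f_Q$ by requiring that $f_Q\,d\mathsf g$ has Fourier transform $e^{-|p|^2/4}\pi(p)$. Its coefficients are $O(\|Q\|_2)$, and $\int f_Q\,d\mathsf g=\mathbf EQ$.

Now let $\tilde h$ be any Gaussian bump of height one and width comparable to $\theta$, centred within distance $\tau$ of $z_0$. Its Fourier transform is negligible for $|p|>n^{1/10}$. Moreover,
$$\int\tilde h\,d\mathsf g\asymp\theta^2e^{-|z_0|^2}\ge\theta^2K_1^{-7}.$$
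Since $n\asymp N^2/K_1^2$, Fourier inversion gives
$$\frac{\mathbf E[Q\,\tilde h(S)]}{\int\tilde h\,d\mathsf g}=\frac{\int f_Q\tilde h\,d\mathsf g}{\int\tilde h\,d\mathsf g}+O(N^{-1/2}\|Q\|_2).\tag{5.4}$$

*Upper bound.* Take $\tilde h=h$, first with $Q=1$ and then with $Q=|P|^q$ for even $q$. Since $|z_0|^2\lesssim\log N$, we obtain $\|P\|_{L^q(\nu)}\preceq\|P\|_2$.

*Lower bound.* Take $Q=|P|^2$ and $\tilde h=h_z:=e^{-2|\cdot-z|^2/\tau^2}$, where $|z-z_0|\le\tau$. The main term in (5.4) is a polynomial $G(z)$ of degree at most $2D$. The linear map $f_Q\mapsto G$ tends to the identity as $\tau\to0$, so its inverse is bounded.

Because $0\le h_z\le e^2h$, we have
$$|G(z)|\lesssim\|P\|_{L^2(\nu)}^2+N^{-1/2}\|P\|_2^2\qquad(|z-z_0|\le\tau).$$
The coefficients of $G$ exceed this bound by a factor $\preceq\theta^{-2D}$ at most. Therefore
$$\|P\|_2^2=\int f_Q\,d\mathsf g\preceq\theta^{-2D}\big(\|P\|_{L^2(\nu)}^2+N^{-1/2}\|P\|_2^2\big).$$
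The last term can be absorbed when $\delta$ is small. Combining the two bounds completes the proof. ∎

## 6 A priori bounds on the solution

### 6.1 Noise with a small Gaussian component

**Proposition 6.1.** *There is $\delta>0$, depending only on $r$, such that the following holds uniformly in $\theta\in[N^{-\delta},2N^{-\delta}]$. With probability $1-o(1)$, the solution associated with $X=\zeta^\theta$ satisfies $\|v\|_\infty+|m|\preceq1$, and $D\mathcal N(v,m)$ is stable on $[0,T]$.*

*Proof.* **Step 1: good observations.** Let $\mathbf L=(2\pi/N)\mathbf Z_N^2\subset\mathbf T^2$, and let $\tau_h$ denote translation by $h\in\mathbf L$. Put
$$a_{k,c}=N^{-1}|c|^{-1/2}\sum_{j\in c}e^{-2\pi ik\cdot j/N},$$
so that $\sum_c|a_{k,c}|\lesssim K_1$. Fix a sufficiently large $\Lambda=N^{o(1)}$.

Let $\mathcal G_b$ be the set of configurations $X$ with the following two properties. First, the conclusions of Proposition 4.3 hold for some value of $f$, with $\Lambda$ as the implicit factor. Second, for all cells $c$, all $h\in\mathbf L$ and all $\langle k\rangle\le K$,
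$$|S_c(X)-b_c|\le\Lambda\eta,\qquad|S_c(\tau_hX)-S_c(X)|\le\Lambda(K_1|h|)^{1/2},\qquad\Big|\hat X_k-\sum_ca_{k,c}S_c(X)\Big|\le\frac{\Lambda K}{K_1}.\tag{6.1}$$
Each inequality in (6.1) concerns a linear statistic whose standard deviation is at most a constant times the right side divided by $\Lambda$. Hence (6.1) has overwhelming probability. It follows that $\mathbf P(X\in\mathcal G_b)\ge1-N^{-2c_1}$ for some $c_1=c_1(r)\in(0,1)$.

Call $b$ *good* if:

- $\max_c|b_c|^2\le6\log K_1$;
- $\mu_b(\mathcal G_b)\ge1-N^{-c_1}$;
- $\mathcal G_b$ contains a point $X_*$ for which $f$ can be chosen to satisfy Lemma 4.2 as well.

Each condition has probability $1-o(1)$. This follows from the Berry–Esseen theorem, Markov's inequality and Lemma 4.2 respectively.

Fix a good $b$. Let $\ell_*$ and $m_*$ be the function $\ell_K$ and the parameter $m_K$ belonging to $X_*$. Set $\mathcal A_*=D\mathcal N(\ell_*,m_*)$.

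**Step 2: consequences of an $L^\infty$ bound.** Let $X\in\mathcal G_b$. By (6.1), the Fourier coefficients of $X$ and $X_*$ with $\langle k\rangle\le K$ differ by $\preceq K^{-2}$. The initial conditions and parameters of $\ell_K$ and $\ell_*$ therefore differ by $\preceq K^{-1/5}$. Lemma 2.2 gives $|\ell_K-\ell_*|_0\preceq K^{-1/5}$. By Proposition 4.3 and (2.4),
$$[\![D\mathcal N(\tilde v_K,m)-\mathcal A_*]\!]\preceq K^{-1/5}.$$
In particular, $D\mathcal N(\tilde v_K,m)$ is stable.

Suppose now that $\|v\|_\infty\le\Lambda'$ on $[0,t]$, for some $\Lambda'=N^{o(1)}$. Apply Lemma 2.2, first with $\tilde v_K$ and then with $\tilde v_M$ and $\tilde v_{M'}$. We find that $D\mathcal N(v,m)$ is stable on $[0,t]$, and that
$$|v-\tilde v_L|_0\preceq L^{-1/5}\quad(L=K,M,M'),\qquad[\![D\mathcal N(v,m)-\mathcal A_*]\!]+|v-\ell_*-y_{>K}|_0\preceq K^{-1/5}.\tag{6.2}$$

Let $\chi$ be a smooth Fourier cutoff, equal to $1$ for $\langle k\rangle\le M$ and to $0$ for $\langle k\rangle\ge2M$. It is bounded on $L^\infty$. Define
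$$z=(1-\chi)(v-y).$$
Bernstein's inequality gives $\|\chi(v-\tilde v_{M'})\|_\infty\preceq MM'^{-1/5}\to0$. Since $v=\chi v+(1-\chi)y+z$, we obtain
$$\|v\|_\infty\le C_0\Lambda+\|z\|_\infty,\tag{6.3}$$
where $C_0$ is an absolute constant.

We also have $z=(1-\chi)(v-\tilde v_M)$, so that $|z|_0\preceq M^{-1/5}$. Lemma 2.3 gives $\|z\|_{H^2}\preceq N^2$. Sobolev embedding on squares of side $2\pi/N$, followed by interpolation, yields
$$N^{-2}\sum_{h\in\mathbf L}|z(s,x+h)|^2\lesssim\|z(s)\|_2^2+N^{-3}\|z(s)\|_{H^{3/2}}^2\preceq M^{-1/10}\tag{6.4}$$
for all $s\le t$ and all $x$.

**Step 3: a pointwise bound on the variance.** Set $\Lambda'=C_0\Lambda+2$ and
$$\mathcal G^t=\{X\in\mathcal G_b:\|v\|_\infty\le\Lambda'\text{ on }[0,t]\}.$$
If $X\in\mathcal G_b$ and $|h|\le K_1^{-11}$, then (6.1) gives
$$|\log F_b(X)-\log F_b(\tau_hX)|\lesssim\Lambda^2K_1^{-1}.$$
In particular, $F_b(X)\le2F_b(\tau_hX)$. The unconditioned law is translation invariant, and $z(s,x;X)=z(s,x+h;\tau_hX)$. Therefore
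$$\mathbf E_{\mu_b}\big[|z(s,x)|^2\mathbf 1_{\mathcal G^t}\big]\le2\,\mathbf E_{\mu_b}\big[|z(s,x+h)|^2\mathbf 1_{\tau_h\mathcal G^t}\big].$$
The bound (6.4) holds on every translate of $\mathcal G^t$. Averaging over the $\gtrsim N^2K_1^{-22}$ admissible values of $h$ gives
$$\mathbf E_{\mu_b}\big[|z(s,x)|^2\mathbf 1_{\mathcal G^t}\big]\preceq K_1^{22}M^{-1/10}=K^{-24}\qquad(s\le t).\tag{6.5}$$

**Step 4: induction over time.** Conservation of mass and Bernstein's inequality give $\|\partial_tv\|_\infty\le N^{C_1}$ on $\mathcal G_b$, where $C_1$ depends only on $r$. Take $A=C_1+2$ and $\gamma=\kappa/5$, and let $D$ be given by Proposition 5.1. Choose $\delta$ so small that Proposition 5.2 applies and
$$B:=N^{\delta D^2}\le\min\{N^{c_0\gamma},N^{c_1/8},K\}.$$

Assume that $\mu_b(\mathcal G^t)\ge1-2N^{-c_1}$, and let $\mu=\mu_b(\,\cdot\,|\mathcal G^t)$. Let $\mathcal P_j$ consist of the polynomials of degree at most $j$ in $X,\bar X$. For $P\in\mathcal P_D$, Cauchy–Schwarz and Proposition 5.2 give
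$$\mathbf E_{\mu_b}\big[|P|^2\mathbf 1_{(\mathcal G^t)^c}\big]\preceq B^2N^{-c_1/2}\,\mathbf E_{\mu_b}|P|^2.$$
Thus (5.1) holds for $\mu$. By (6.2), so does (5.2), with $p_0=\ell_*+y_{>K}$.

Let $p$ be the polynomial provided by Proposition 5.1, and put $\tilde p=(1-\chi)(p-y)\in\mathcal P_D$. Then $\mathbf E_\mu\|z-\tilde p\|_\infty^2\lesssim N^{-A}$. By (6.5) and (5.1),
$$\|\tilde p(s,x)\|_{L^q(\mu)}\preceq B\,(K^{-12}+N^{-A/2})\lesssim K^{-1}$$
for every fixed $q$. A union bound over a net now gives $\mu(\|z\|_\infty>1)\lesssim N^{-A}$.

Outside this event, (6.3) gives $\|v\|_\infty\le\Lambda'-1$ on $[0,t]$. Consequently
$$\mu_b(\mathcal G^{t+N^{-C_1}})\ge\mu_b(\mathcal G^t)-O(N^{-A}).$$
We have $\mathcal G^0=\mathcal G_b$, and $O(N^{C_1})$ steps suffice to reach time $T$. By induction, $\mu_b(\mathcal G^T)\ge1-2N^{-c_1}$. Integrating over good $b$ completes the proof. ∎

### 6.2 Removing the Gaussian component

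Let $\theta_0=N^{-\delta}$. Write $v^\theta$ and $m^\theta$ for the solution and the parameter associated with $\zeta^\theta$.

**Proposition 6.2.** *With probability $1-o(1)$, one has $\|v^0\|_\infty+|m^0|\preceq1$, the family $D\mathcal N(v^0,m^0)$ is stable on $[0,T]$, and*
$$|v^0-v^{\theta_0}|_0+|m^0-m^{\theta_0}|\preceq\theta_0.$$

*Proof.* We apply Proposition 5.1 pathwise. Let $\mu$ be the uniform measure on $\Omega=[0,2\theta_0]$, and let $\mathcal P_j$ be the trigonometric polynomials in $\theta$ of degree at most $j$. Then $v^\theta(0)\in\mathcal P_1$ and $m^\theta\in\mathcal P_2$. Let $D$ correspond to $\gamma=\delta$ and a large $A$.

The substitution $x=\theta_0^{-1}\tan(\theta/2)$ identifies $\mathcal P_D$ with the algebraic polynomials of degree at most $2D$, up to a factor bounded above and below. Hence (5.1) holds with $B=1$. Moreover, with $\theta_i=\theta_0(1+i/2D)$,
$$\sup_\Omega\big(|P|+\theta_0|\partial_\theta P|\big)\le C_D\max_{0\le i\le2D}|P(\theta_i)|\qquad(P\in\mathcal P_D).\tag{6.6}$$

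We work on the event that the conclusion of Proposition 6.1 holds for all the $\theta_i$ with a common bound $\Lambda=N^{o(1)}$, and that the initial conditions built from $\zeta$ and $\xi$ are bounded by $\Lambda/2$. This event has probability $1-o(1)$.

Let $t\le T$ be maximal such that $\|v^\theta\|_\infty\le C_D(\Lambda+1)+2$ on $[0,t]$ for all $\theta\in\Omega$. The initial conditions and the parameters are Lipschitz in $\theta$, with constant $\preceq1$. Comparing with $v^{\theta_0}$ in Lemma 2.2, we see that every $D\mathcal N(v^\theta,m^\theta)$ is stable on $[0,t]$. The same lemma then gives
$$|v^\theta-v^{\theta'}|_0\preceq|\theta-\theta'|.\tag{6.7}$$
Thus (5.2) holds with $p_0=v^{\theta_0}$ and $\mathcal A_*=D\mathcal N(v^{\theta_0},m^{\theta_0})$.

We obtain $p\in\mathcal P_D$ with $\mathbf E_\mu\|v-p\|_\infty^2\le N^{-A}$. By (6.7), Bernstein's inequality and the equivalence of norms on $\mathcal P_D$, both $v$ and $p$ are Lipschitz in $\theta$, in the supremum norm, with constant $N^C$. For large $A$, it follows that $\sup_\theta\|v^\theta-p(\theta)\|_\infty\le1$.

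Now (6.6) gives $\|v^\theta\|_\infty\le C_D(\Lambda+1)+1$ on $[0,t]$ for all $\theta$. By continuity, $t=T$. The remaining claims follow from (6.7) and the stability already established. ∎

## 7 Identification of the limit

**Theorem 7.1.** *For every $s>0$ there are $c>0$ and a coupling of $\zeta$ and $f$ such that*
$$\mathbf P\Big(\sup_{t\le T}\|u_N(t)-u^K(t)\|_{H^{-s}}>N^{-c}\Big)\to0.$$

*Proof.* Couple $f$ to $\zeta^{\theta_0}$ as in Proposition 4.3. Let $y_{>K}$ and $\tilde v_K$ refer to this noise. Propositions 6.1 and 6.2 and Lemma 2.2 show that, with probability $1-o(1)$,
$$|v^0-\ell_K-y_{>K}|_0+|m^0-m_K|\preceq\theta_0+K^{-1/5}.$$
By (2.4) and Proposition 4.3, the same bound holds for $\mathbf d(v^0,\ell_K)$. It therefore holds for the difference between the phases of $v^0$ and $\ell_K$. Lemma 2.3 now gives
$$|u_N-u^K-e^{-i\vartheta_K}y_{>K}|_0\preceq\theta_0+K^{-1/5}.$$
The norm $\|y_{>K}(t)\|_{H^{-s}}$ does not depend on $t$, and its second moment is $O(K^{-2s})$. The claim follows. ∎

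**Lemma 7.2.** *As $K\to\infty$ along powers of two, $u^K$ converges in law to $u$ in $\mathcal C([0,T],H^{-s})$.*

*Proof.* The Wick powers of $\Pi_Kf$ have moments bounded uniformly in $K$ in every negative Sobolev space [OT18]. By (4.1) and invariance, the quantity
$$\int_0^T\big(\|u^K\|_{H^{-s/2}}^q+\|\partial_tu^K\|_{H^{-s-2}}^q\big)\,dt$$
has bounded expectation under $\mathbf P_K$, for every $q$. Since $U_K$ is tight, (4.1) shows that this quantity is also tight under $\mathbf P$.

For large $q$, its sublevel sets are relatively compact in $\mathcal C([0,T],H^{-s})$. The laws of $u^K$ are therefore tight in that space. Their finite-dimensional distributions converge to those of $u$ by [DNY24, Thm 1.3]. ∎
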